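\documentclass[reqno,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mino}[thm]{Minoration}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pl}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}

\title[Tame automorphisms of intersections of quadrics]
{Reductions of tame automorphisms for affine intersections of quadrics of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the reduction theorem of Lamy and V\'en\'ereau from $\SL_2(\C)$ to the $(n+1)$-dimensional varieties $x_1y_1+c_1=\dots=x_ny_n+c_n$, over any field. The reductions fix $n-1$ coordinates. They can be taken of bounded length if and only if $n=2$.
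\end{abstract}

\maketitle

\section{Introduction}

Shestakov and Umirbaev \cite{SU} proved that, in characteristic zero, the degree of a non-affine tame automorphism of $\Af^3$ can be lowered by a product of boundedly many elementary automorphisms. Kuroda refined this theorem \cite{Ku1} and recently extended it to characteristic at least $7$ \cite{Ku2}. For the quadric threefold $\SL_2(\C)$, Lamy and V\'en\'ereau \cite{LV} showed that one elementary automorphism is enough. Bisi, Furter and Lamy \cite{BFL} reworked that result, also for the corresponding group of automorphisms of $\C^4$ preserving the determinant, and deduced an action on a CAT(0) square complex, used later in \cite{Ma,Da}.

All these theorems concern threefolds, or a family of threefolds. They rest on a lower bound for the degree of a polynomial in two functions, the parachute inequality (see \cite{Ve}).

Here we prove a reduction theorem in every dimension, for the varieties
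$$X=\{x_1y_1+c_1=x_2y_2+c_2=\dots=x_ny_n+c_n\}\subset\Af^{2n}.$$
For $n=1$ this is the affine plane, and for $n=2$ it is $\SL_2$ or the quadric cone. In general $X$ has dimension $n+1$, and is smooth when the constants $c_i$ are distinct. It is an iterated suspension over a line, so over $\C$ its automorphism group is infinitely transitive on the smooth locus \cite{AKZ}.

We show that, over any field, every tame automorphism of $X$ is brought to degree one by a sequence of \emph{planar} reductions. Each of them fixes $n-1$ coordinates and lowers the ordered list of the degrees of the components. More generally, planar reductions lead to the minimum in any coset of the tame group. For $n=2$ they can be chosen elementary, and we recover the theorem of \cite{LV}.

One would like elementary reductions to suffice for all $n$, or at least reductions of bounded length as in $\Af^3$. We prove that this is false for every $n\ge3$. Nevertheless planar reductions give defining relations, explicit wild automorphisms, and an algorithm that decides tameness. We make no claim about affine spaces or quadric hypersurfaces of dimension at least four.

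For $n\ge3$ the parachute is replaced by two arguments. The first is the uniqueness of the remainder in a Euclidean division. The second is a deformation of rational curves, based on Mori's dimension estimate \cite{Mo}. Neither depends on the characteristic; a geometric proof with this feature was wished for in the introduction of \cite{LV}.

Section \ref{sec:tame} contains the definitions and the statements. Section \ref{sec:mino} gives the degree estimates, and Section \ref{sec:proof} the proof of the reduction theorem. In Section \ref{sec:long} we construct automorphisms that need long reductions. The applications are in Section \ref{sec:wild}.

\section{The tame group of $X$}\label{sec:tame}

\subsection{Elementary automorphisms}

Fix a field $k$, an integer $n\ge2$, and $c_1,\dots,c_n\in k$, not necessarily distinct. The ring of $X$ is
$$A=k[t,x_1,y_1,\dots,x_n,y_n]/(x_iy_i-t+c_i;\ 1\le i\le n).$$
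We compose automorphisms as maps of $X$. The \textbf{components} of $F\in\Aut(X)$ are the $2n$ functions $x_i\circ F$, $y_i\circ F$.

A \textbf{corner} is a tuple $\eps=(\eps_1,\dots,\eps_n)$ with $\eps_i\in\{x_i,y_i\}$. We write $\eps_i^*$ for the other element of $\{x_i,y_i\}$, and $M_\eps=\eps_1\cdots\eps_n$. For $h\in k[\eps_1,\dots,\eps_n]$, the formulas
$$\eps_i\mapsto\eps_i,\qquad \eps_i^*\mapsto\eps_i^*+\frac{M_\eps}{\eps_i}\,h,\qquad t\mapsto t+M_\eps h$$
define an \textbf{elementary} automorphism. For a fixed corner these form a group $\E_\eps$.

\subsection{Tame and wild automorphisms}

An automorphism is \textbf{monomial} if it permutes the $2n$ coordinates up to scalars and respects their partition into pairs. Conjugation by such a map permutes the groups $\E_\eps$. The \textbf{tame group} is generated by the elementary and the monomial automorphisms, and the remaining automorphisms are \textbf{wild}.

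If $n=2$ and $c_2-c_1=1$, then $X$ is the variety of matrices $\left(\begin{smallmatrix}x_1&x_2\\y_2&y_1\end{smallmatrix}\right)$ of determinant $1$. The four groups $\E_\eps$ consist of row and column operations, and the transposition is monomial. So over $\C$ we get the tame group of \cite{LV}.

\subsection{Planar automorphisms}\label{sec:planar}

The corners are the vertices of an $n$-cube. An \textbf{edge} is a pair $e=\{\eps,\eps'\}$ of corners that differ in exactly one place. The elements of the groups $\Pl_e=\langle\E_\eps,\E_{\eps'}\rangle$ are called \textbf{planar}.

When we work with one edge, we rename the variables so that its corners are $(x_1,x_2,\dots,x_n)$ and $(y_1,x_2,\dots,x_n)$. Given $F\in\Aut(X)$ we then put
$$u=x_1\circ F,\quad v=y_1\circ F,\quad z_i=x_i\circ F,\quad R=k[z_2,\dots,z_n],\quad m=z_2\cdots z_n.$$
The functions $u,v,z_2,\dots,z_n$ are algebraically independent and generate the field $k(X)$. The $z_i$ are common to all elements of the orbit $\Pl_e\circ F$, so we simply write $F=(u,v)$. The two elementary groups send $(u,v)$ to
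$$(u,\,v+m\,h(u))\qquad\text{and}\qquad(u+m\,h(v),\,v),\qquad h\in R[T].$$
When $h\in R$ we speak of a \textbf{translation} of the edge. A translation in one of the two groups normalizes the other group.

\begin{lem}\label{lem:planar}
Let $P\in\Pl_e$ and $(u',v')=P\circ(u,v)$. Then $u'\equiv u$ and $v'\equiv v$ modulo $mR[u,v]$. If $u'=u$ or $v'=v$, then $P$ is elementary.
\end{lem}

\begin{proof}
The congruences hold for the generators. If $u'=u$, then $R[u][v']=R[u][v]$, so $v'=\lambda v+g(u)$ with $\lambda\in k^*$. The congruence gives $\lambda=1$ and $g\in mR[T]$.
\end{proof}

A \textbf{string} starting from $F$ is a sequence $u_0,u_1,\dots,u_r$ in $A$ with $\{u_0,u_1\}=\{u,v\}$ and
$$u_{j+1}=u_{j-1}+m\,h_j(u_j),\qquad h_j\in R[T]\smallsetminus R\qquad(0<j<r).$$

\subsection{Degrees on $k[X]$}

Choose integers $w_0,\dots,w_n$ with $w_0>w_i>0$ for $i\geq1$. We may assume that their greatest common divisor is $1$. Grade $k[t,x_1^{\pm1},\dots,x_n^{\pm1}]$ by $\deg t=w_0$ and $\deg x_i=w_i$.

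The products $t^{a_0}\eps_1^{a_1}\cdots\eps_n^{a_n}$ span $A$. After the substitution $y_i=(t-c_i)/x_i$, their leading forms are distinct monomials. So $A$ embeds in the graded ring, and we obtain a degree function on $A$ and on $k(X)$. Non-constant elements of $A$ have positive degree; in particular $A^*=k^*$. The \textbf{ordinary degree} is the case $w_0=2$, $w_1=\dots=w_n=1$.

We shall often use the uniqueness of remainders: for $f,f',g\in A$,
\begin{equation}\label{eq:rem}
f\equiv f' \pmod{g}\quad\text{and}\quad\deg f,\deg f'<\deg g\quad\Longrightarrow\quad f=f'.
\end{equation}

\subsection{Reductions and main results}

For $F\in\Aut(X)$ put $|F|=\deg(t\circ F)$. Then
\begin{equation}\label{eq:pair}
\deg(x_i\circ F)+\deg(y_i\circ F)=|F|\qquad(1\le i\le n),
\end{equation}
so the sum of the degrees of the components, which is the measure used in \cite{LV}, is $n|F|$. The \textbf{multidegree} $\mdeg F$ is the list of these $2n$ degrees in non-decreasing order. We compare multidegrees lexicographically, which is a well-ordering.

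We call $P\circ F$ a \textbf{planar} (resp.\ \textbf{elementary}) \textbf{reduction} of $F$ if $P$ is planar (resp.\ elementary) and $\mdeg P\circ F<\mdeg F$. By (\ref{eq:pair}), an elementary automorphism $E$ keeps $n$ degrees and shifts the other $n$ by $|E\circ F|-|F|$. So elementary reductions have the same meaning as in \cite{LV}.

\begin{thm}\label{thm:main}
Let $F\in\Aut(X)$, and assume that $\mdeg G\circ F<\mdeg F$ for some tame $G$. Then $F$ admits a planar reduction. If $n=2$, it admits an elementary reduction.

In particular, for the ordinary degree, every tame automorphism admits a sequence of planar reductions (elementary ones if $n=2$) to an automorphism whose components have degree one.
\end{thm}

The second assertion follows from the first by taking $G=F^{-1}$ and iterating. The next theorem shows that for $n\ge3$ no bound on the length of the reductions is possible.

\begin{thm}\label{thm:long}
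Let $n\ge3$ and $\ell\ge1$, and use the ordinary degree. There is a tame automorphism $F$, whose components are not all of degree one, such that $\mdeg G\circ F\ge\mdeg F$ for every product $G$ of at most $\ell$ elementary automorphisms.
\end{thm}

\begin{rem}
The degree in \cite{LV} has values in $\mathbb N^3$, with the graded lexicographic order. Composing it with $(a,b,c)\mapsto K^2(a+b+c)+Ka+b$ gives integral weights as above. For large $K$, the two degrees give the same comparisons between functions of bounded ordinary degree. An elementary reduction of a given $F$ has ordinary degree bounded independently of $K$. So the first assertion of Theorem \ref{thm:main} also holds for the degree of \cite{LV}.
\end{rem}

\section{Two minorations}\label{sec:mino}

\subsection{The volume form}

The variety $X$ is a complete intersection, and it is smooth at every point where at most one pair $(x_i,y_i)$ vanishes. Hence it is normal. The residue form
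$$\Omega=dt\wedge\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}$$
generates the canonical sheaf of the smooth locus. Since $A^*=k^*$, an automorphism multiplies $\Omega$ by a constant. As $t\circ F=uv+c_1$, this gives
\begin{equation}\label{eq:vol}
du\wedge dv\wedge dz_2\wedge\dots\wedge dz_n=\lambda\, m\,\Omega,\qquad\lambda\in k^*.
\end{equation}

\subsection{A family of rational curves}

Keep the notation of \S\ref{sec:planar}, and put $B=R[u,v]$ and $\mu=\deg m$. We use the following theorem of Mori (see \cite[Theorem 2.6]{De}). \emph{Let $Y$ be a smooth quasi-projective variety over an algebraically closed field, and $\gamma\colon\PP^1\to Y$ a morphism. Then every component of $\Mor(\PP^1,Y)$ through $\gamma$ has dimension at least $\dim Y-\deg\gamma^*K_Y$.}

\begin{lem}\label{lem:curves}
Assume that $k$ is algebraically closed, and let $\Sigma\subset B\smallsetminus\{0\}$ be finite. There are an irreducible family $Z$ of distinct morphisms $\Spec k[s]\to\Spec B$, of positive dimension, and a member $\gamma\in Z$, such that:
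\begin{enumerate}[$(i)$]
\item $\deg_s\gamma^*f=\deg f$ for $f\in\Sigma$;
\item $\deg_s\gamma'^*f\le\deg f$ for $f\in B$ and $\gamma'\in Z$;
\item $\gamma'^*z_i=\gamma^*z_i$ for $2\le i\le n$ and $\gamma'\in Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis $\xi_0,\dots,\xi_n$ of the group of Laurent monomials in $t,x_1,\dots,x_n$, with $\deg\xi_0=-1$ and $\deg\xi_i=0$ for $i\ge1$. Then $-\deg$ is the order of vanishing along the divisor $\xi_0=0$ in
$$U=\Spec k[\xi_0,\xi_1^{\pm1},\dots,\xi_n^{\pm1}].$$

We first attach this divisor to $\Spec B\simeq\Af^{n+1}$. For $i\ge1$ write $\xi_i=f_i/f_0$, with $f_0,\dots,f_n\in B$ and $f_0$ divisible by $uvm$. Embed $\Spec B$ in a projective space by $(1:u:v:z_2:\dots:z_n:f_0:\dots:f_n)$, and normalize the closure. The valuation $-\deg$ is centered outside $\Spec B$, because $\deg u>0$. Since $f_0$ has maximal degree among the coordinates, $\xi_1,\dots,\xi_n$ are regular at the generic point of the center. Their residues are algebraically independent, so the center is a divisor.

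Remove the singular locus and the other boundary components. We get a smooth quasi-projective variety $Y=\Spec B\sqcup H$, where $H$ is a prime divisor with valuation $-\deg$. The birational map $U\dashrightarrow Y$ is an isomorphism at the generic point of $\{\xi_0=0\}$. We have $\Omega=\pm t\bigwedge_i d\xi_i/\xi_i$, so (\ref{eq:vol}) gives
$$K_Y=-(\mu+w_0+1)H.$$

Next factor $s^{w_0}-c_i=p_i(s)q_i(s)$, with $p_i$ monic of degree $w_i$. For $a\in(k^*)^n$ consider the curve in $X$ given by
$$t=s^{w_0},\qquad x_i=a_ip_i(s),\qquad y_i=q_i(s)/a_i .$$
For general $a$ it satisfies $(i)$, and at $s=\infty$ it meets $\{\xi_0=0\}$ transversally at a general point. So its image in $\Spec B$ extends to $\gamma\colon\PP^1\to Y$ with $\gamma^*H=[\infty]$.

Take a component of $\Mor(\PP^1,Y)$ through $\gamma$. Its dimension is at least $\mu+w_0+n+2$. Impose the open condition $\gamma'(\PP^1)\not\subset H$, and the condition $\gamma'(\infty)\in H$, which is locally one equation. The divisor $\gamma'^*H$ has degree $1$, so it is now equal to $[\infty]$. Hence $\gamma'$ maps $\Af^1$ to $\Spec B$ and satisfies $(ii)$.

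By $(ii)$, condition $(iii)$ amounts to $\sum_i(\deg z_i+1)=\mu+n-1$ equations on coefficients. What remains has a component $Z$ through $\gamma$ of dimension at least $w_0+2>0$.
\end{proof}

\subsection{The minoration for strings}

\begin{mino}\label{mino:string}
Let $u_0,\dots,u_r$ be a string starting from any automorphism of $X$, with $r\ge3$. Then $\max(\deg u_0,\deg u_r)\ge\deg m$.
\end{mino}

\begin{proof}
We may assume that $k$ is algebraically closed. Apply Lemma \ref{lem:curves}, where $\Sigma$ consists of $m$ and the leading coefficients of the $h_j$. Applying $\gamma^*$ to the coefficients of $h_j$ gives $\bar h_j\in k[s][T]$, of positive degree in $T$. For a general $\gamma'\in Z$ put $\Delta_j=\gamma'^*u_j-\gamma^*u_j\in k[s]$. By $(iii)$,
\begin{equation}\label{eq:diff}
\Delta_{j+1}-\Delta_{j-1}=\gamma^*m\cdot\bigl(\bar h_j(\gamma'^*u_j)-\bar h_j(\gamma^*u_j)\bigr)\qquad(0<j<r).
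\end{equation}

The last factor is a multiple of $\Delta_j$ in $k[s]$. If $\Delta_j\neq0$, this factor is not zero. Indeed $\gamma'^*u_j$ then takes infinitely many values on the irreducible variety $Z$, whereas $\bar h_j(T)-\bar h_j(\gamma^*u_j)$ has finitely many roots. Therefore
\begin{equation}\label{eq:pingpong}
\max(\deg_s\Delta_{j-1},\deg_s\Delta_{j+1})\ge\mu+\deg_s\Delta_j\qquad\text{if }\Delta_j\neq0.
\end{equation}

If $\Delta_1=\Delta_2=0$, then $\Delta_0=0$ by (\ref{eq:diff}), so $\gamma'=\gamma$, which is not the case. Hence some $\Delta_j$ with $0<j<r$ is non-zero. Take one of maximal degree. By (\ref{eq:pingpong}) it has a neighbour of strictly larger degree, and this degree is at least $\mu$. That neighbour must be $\Delta_0$ or $\Delta_r$, and we conclude by $(ii)$.
\end{proof}

\begin{pro}\label{pro:square}
Let $F'=(u',v')$ and $F''=(u'',v'')$ be in the same $\Pl_e$-orbit, with $\deg u'<\deg m$ and $\deg v''<\deg m$. Then $(u',v'')$ is in this orbit, and it differs from each of $F'$ and $F''$ by an elementary automorphism.
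\end{pro}

\begin{proof}
Write $F''=E_{l+1}\circ\dots\circ E_0\circ F'$ with $l$ even, where $E_j$ acts on the second component for $j$ even and on the first for $j$ odd. Trivial factors are allowed, and we take $l$ minimal. We have to show that $l=0$, so assume $l\ge2$.

Suppose that $E_j$ is a translation for some $1\le j\le l$. Then $E_{j+1}\circ E_j\circ E_{j-1}$ can be written both as $E'\circ E_j$ and as $E_j\circ E''$, with $E',E''$ in the group of $E_{j\pm1}$. One of the factors $E_{j-2}$, $E_{j+2}$ exists and absorbs $E_j$. This lowers $l$ by $2$, against minimality.

So none of $E_1,\dots,E_l$ is a translation. They produce a string starting from $E_0\circ F'$, with $u_0=u'$ and $u_{l+1}=v''$. This contradicts Minoration \ref{mino:string}.
\end{proof}

\subsection{The parachute for $n=2$}

This subsection is used only for $n=2$. We need the minoration of \cite{LV} in every characteristic. The inequality of \cite{Ku2} has a correction term in positive characteristic, so we argue directly.

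Assume that $k$ is algebraically closed, and put $\nu=-\deg$. Given one of the four coordinates $\xi$, define as in \cite{LV} a bracket on $k(X)$ by
$$df\wedge dg\wedge d\xi=\{f,g\}\,\Omega.$$
It is a derivation in each argument, and it maps $A\times A$ to $A$ because $X$ is normal. The derivations $t\,\partial/\partial t$ and $x_i\,\partial/\partial x_i$ do not raise degrees, so $\deg\{f,g\}\le\deg f+\deg g+\deg\xi-w_0$. Hence
\begin{equation}\label{eq:bracket}
\nu\{f,g\}\ge\nu(f)+\nu(g)+1.
\end{equation}

The next lemma is a form of inversion of adjunction on a smooth surface, with the usual proof by blowing up.

\begin{lem}\label{lem:blowup}
Let $\alpha,\beta\in k(X)$ have positive valuation, with $\{\alpha,\beta\}\neq0$. Put $\kappa=\nu\{\alpha,\beta\}-\nu(\alpha)-1$. If $S\in k[V,W]$ and $S(0,W)$ vanishes to finite order $N$ at $W=0$, then $\nu(S(\alpha,\beta))\le N\kappa$.
\end{lem}

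\begin{proof}
By (\ref{eq:bracket}) we have $\kappa\ge\nu(\beta)>0$. We argue by induction on the positive integer $\nu\{\alpha,\beta\}$. Let $r\le N$ be the multiplicity of $S$ at the origin.

Assume $\nu(\alpha)>\nu(\beta)$, and write $S(VW,W)=W^rS'$. Then $S'(0,W)$ has order $N-r$. The pair $(\alpha/\beta,\beta)$ has bracket $\{\alpha,\beta\}/\beta$ and the same $\kappa$. By induction $\nu(S(\alpha,\beta))\le r\nu(\beta)+(N-r)\kappa\le N\kappa$.

Assume $\nu(\alpha)\le\nu(\beta)$, and write $S(V,VW)=V^rS'$. Then $S'(0,W)$ is non-zero of degree at most $r$. If the residue of $\beta/\alpha$ is not in $k$, then $\nu(S(\alpha,\beta))=r\nu(\alpha)\le N\kappa$. If the residue is $\lambda\in k$, the pair $(\alpha,\beta/\alpha-\lambda)$ has bracket $\{\alpha,\beta\}/\alpha$, and $\kappa$ becomes $\kappa-\nu(\alpha)$. By induction $\nu(S(\alpha,\beta))\le r\nu(\alpha)+r(\kappa-\nu(\alpha))\le N\kappa$.
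\end{proof}

\begin{mino}\label{mino:para}
Let $n=2$, let $k$ be any field, and let $f$ and $z$ be components of an automorphism that belong to different pairs. Assume that $\deg(f+\alpha)\ge\deg f$ for all $\alpha\in zk[z]$. Then $\deg zh>\deg f$ for all $h\in k[f,z]\smallsetminus k[z]$.
\end{mino}

\begin{proof}
The assumption says that the leading form of $f$ is not proportional to a power of that of $z$. So we may assume that $k$ is algebraically closed. By (\ref{eq:vol}) we have $df\wedge dz\neq0$, and we choose $\xi$ with $\{f,z\}\neq0$.

Write $\deg f=ad$ and $\deg z=bd$ with $a,b$ coprime. Since $\deg h>0$, we may assume $a>b$. Let $Dd$ be the largest degree of a monomial $f^iz^j$ of $h$. We have $D\ge a$, so we may also assume $\deg h<Dd$.

Let $\theta=f^b/z^a$, and let $\pi$ be a Laurent monomial in $f,z$ of degree $-d$. Together they generate the group of all such monomials. Up to a power of $\theta$, the function $\pi^Dh$ is a polynomial $S(\pi,\theta)$. In the monomials of degree $Dd$, the exponents of $f$ lie in $[0,D/a]$ and are congruent modulo $b$. So $S(0,W)$ has at most $D/ab$ non-zero roots, counted with multiplicity.

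As $\deg h<Dd$, the residue of $\theta$ is such a root $\lambda$, of multiplicity $N$ with $1\le N\le D/ab$. Then $b\ge2$ by the assumption on $f$, and so $ab-a-b>0$. Apply Lemma \ref{lem:blowup} to the pair $(\pi,\theta-\lambda)$. Since $\{\pi,\theta\}=\pm\pi\theta\{f,z\}/fz$ and $\deg\{f,z\}\ge0$, we have $\kappa<(a+b)d$. Hence
$$\deg h\ge Dd-N\kappa>N(ab-a-b)d\ge(ab-a-b)d,$$
and $\deg zh>a(b-1)d\ge\deg f$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We remove the peaks of a path of automorphisms, in the manner of Whitehead \cite{Wh}.

\subsection{Short corners}

A corner $\eps$ is \textbf{short} for $F$ if $\deg(M_\eps\circ F)\le|F|$. An edge is short if both its corners are.

\begin{lem}\label{lem:short}
Let $F\in\Aut(X)$.
\begin{enumerate}[$(i)$]
\item If $E\in\E_\eps$ is non-trivial and $|E\circ F|\le|F|$, then $\eps$ is short for $F$.
\item Two distinct short corners $\eps,\eps'$ form an edge, unless $n=2$ and $\deg(M_\eps\circ F)=\deg(M_{\eps'}\circ F)=|F|$.
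\item An edge $e$ is short for $F=(u,v)$ if and only if $\deg u\ge\deg m$ and $\deg v\ge\deg m$.
\item If $e$ is short for $F$ but not for $F'\in\Pl_e\circ F$, then $\mdeg F'<\mdeg F$.
\end{enumerate}
\end{lem}

\begin{proof}
$(i)$ The difference $t\circ E\circ F-t\circ F$ is a non-zero multiple of $M_\eps\circ F$.

$(ii)$ Suppose that $\eps$ and $\eps'$ differ in $r$ places. By (\ref{eq:pair}),
$$r|F|+2\sum_{\eps_i=\eps'_i}\deg(\eps_i\circ F)=\deg(M_\eps\circ F)+\deg(M_{\eps'}\circ F)\le2|F|.$$
So either $r=1$, or $r=n=2$ and equality holds.

$(iii)$ This follows from $|F|=\deg u+\deg v$.

$(iv)$ For $i\ge2$ we have $\deg(y_i\circ F)\ge2\deg m-\deg z_i\ge\deg m$. So all the components of $F$ of degree less than $\deg m$ are among the $z_i$. These are components of $F'$ too, and by $(iii)$ $F'$ has at least one more component of degree less than $\deg m$.
\end{proof}

\subsection{Case $n\ge3$}

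A cube contains no triangle. So by Lemma \ref{lem:short}$(ii)$, the set of short corners of an automorphism is empty, a single corner, or an edge.

A \textbf{step} from $F$ to $F'\neq F$ is a word in elementary automorphisms whose product takes $F$ to $F'$, of one of two kinds. Either it has one letter, or all its letters belong to the two groups of an edge that is short for $F$ or for $F'$. The inverse of a step is a step.

A \textbf{path} is a sequence $F_0,\dots,F_r$ joined by steps, and its \textbf{length} is its total number of letters. A \textbf{peak} is a term $F_i$, $0<i<r$, with $\mdeg F_i\ge\mdeg F_{i-1}$ and $\mdeg F_i\ge\mdeg F_{i+1}$.

\begin{lem}\label{lem:step}
In a step from $F$ to $F'$ with $\mdeg F'\le\mdeg F$, every letter belongs to a group $\E_\eps$ with $\eps$ short for $F$.
\end{lem}

\begin{proof}
For the first kind use Lemma \ref{lem:short}$(i)$. For the second kind, Lemma \ref{lem:short}$(iv)$ shows that the edge cannot be short for $F'$ without being short for $F$.
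\end{proof}

\begin{pro}\label{pro:peak}
Every path can be transformed into a path without peak, with the same ends and no greater length. The transformation uses only relations that hold in the groups $\Pl_e$.
\end{pro}

\begin{proof}
Let $F$ be a peak, with neighbours $F'$ and $F''$. We apply Lemma \ref{lem:step} to the two steps. If $F$ has a single short corner $\eps$, then $F''\in\E_\eps\circ F'$, and we delete $F$.

Otherwise the short corners of $F$ form an edge $e$, and both steps are words in the two groups of $e$. If $e$ is short for $F'$ or for $F''$, the concatenation of the two words is a step, and we delete $F$.

If not, write $F'=(u',v')$ and $F''=(u'',v'')$. By Lemma \ref{lem:short}$(iii)$ each pair has an entry of degree less than $\deg m$, and by symmetry we assume $\deg u'<\deg m$. There are two cases.
\begin{itemize}
\item If $\deg u''<\deg m$, then $u''=u'$ by Lemma \ref{lem:planar} and (\ref{eq:rem}). By the same lemma $F'$ and $F''$ differ by one letter, and we delete $F$.
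\item If $\deg v''<\deg m$, we replace $F$ by $(u',v'')$. By Proposition \ref{pro:square} it is joined to each neighbour by one letter. By Lemma \ref{lem:short}$(iv)$ its multidegree is smaller than that of $F$.
\end{itemize}

Whenever two consecutive terms become equal, we merge them. None of these operations increases the length. Each one lowers the number of terms, or keeps that number and lowers the multidegree of one term. So the process stops.
\end{proof}

We can now prove Theorem \ref{thm:main} for $n\ge3$. A monomial factor on the left does not change the multidegree, so we may assume that $G$ is a product of $\ell$ elementary automorphisms. Take a path without peak from $F$ to $G\circ F$, of length at most $\ell$. If its first step did not lower the multidegree, all the later steps would raise it, contrary to $\mdeg G\circ F<\mdeg F$. With Lemma \ref{lem:step} we obtain:
\begin{equation}\label{eq:length}
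\begin{gathered}
\text{the multidegree of $F$ is lowered by a word of at most $\ell$ letters,}\\
\text{all taken from the groups $\E_\eps$ with $\eps$ short for $F$.}
\end{gathered}
\end{equation}
The product of such a word is planar. \qed

\subsection{Case $n=2$}

Here we follow the case division of \cite[\S4]{LV}. We identify automorphisms that differ by a monomial factor on the left, and an arrow denotes composition with an elementary automorphism.

Take a sequence $F=F_0\to\dots\to F_r=G\circ F$. It is enough to prove the following claim.

\emph{If $F'\leftarrow F\to F''$, with $|F'|\le|F|$ and $|F''|<|F|$, then $F'$ and $F''$ are joined by arrows through automorphisms of multidegree less than $\mdeg F$.}

Indeed, let $F_i$ be the last term of maximal multidegree; then $i<r$. If $i=0$, then $F_1$ is an elementary reduction of $F_0$. If $i>0$, the claim removes $F_i$, and we conclude by induction on the maximal multidegree and the number of terms attaining it.

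The claim is clear when one arrow is trivial or both belong to the same corner. Otherwise the two corners are distinct and short, and there are two cases.

\smallskip
\emph{Opposite corners.} Write $F$ as a $2\times2$ matrix. Up to transposition, both arrows act on its rows $\rho,\rho'$. By Lemma \ref{lem:short}$(ii)$, the two rows have the same degrees entry by entry, and both operations have constant coefficients. Thus
$$F'=(\rho,\rho'+a\rho),\qquad F''=(\rho'',\rho'),\qquad\rho''=\rho+b\rho',\qquad a,b\in k^*,$$
and each entry of $\rho''$ has smaller degree than the corresponding entry of $\rho$. Put $\lambda=1-ab$. We use
\begin{align*}
F'&\to(\rho''/\lambda,\ \rho'+a\rho)\to(\rho''/\lambda,\ \lambda\rho')&&\text{if }\lambda\neq0,\\
F'&=(\rho,\ a\rho'')\to(-b\rho',\ a\rho'')&&\text{if }\lambda=0.
\end{align*}
In both lines the last term is $F''$ up to a monomial factor, and the middle term of the first line has multidegree less than $\mdeg F$.

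\smallskip
\emph{Adjacent corners.} Write $z=z_2$, $F=(u,v)$, $F'=(u,v')$ and $F''=(u',v)$, with $v'=v+zh(u)$ and $u'=u+zh'(v)$. We use the first of the following lines that applies; in the last two, $\alpha\in zk[z]$.
\begin{align*}
&F'\to(u',v')\to F''&&\text{if $h$ or $h'$ lies in $k[z]$},\\
&F'\to(u+\alpha,v')\to(u+\alpha,v)\to F''&&\text{if }\deg(u+\alpha)<\deg u,\\
&F'\to(u,v+\alpha)\to(u',v+\alpha)\to F''&&\text{if }\deg(v+\alpha)<\deg v.
\end{align*}
In each intermediate term, no component has larger degree than in $F$, and some component has smaller degree. If no line applies, Minoration \ref{mino:para} gives the contradiction
$$\deg v\ge\deg zh(u)>\deg u\ge\deg zh'(v)>\deg v.$$
This completes the proof of Theorem \ref{thm:main}. \qed

\section{Examples of long reductions}\label{sec:long}

In this section we prove Theorem \ref{thm:long}. We construct a tame automorphism with two components close to consecutive terms of a long Euclidean algorithm. Running that algorithm lowers the degree, but leads away from the identity. To come back one has to climb again.

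\subsection{The construction}

Put $L=\ell+3$, $Q=4L$ and $J=7L$. Choose $I\in\{2J+1,2J+2\}$ non-zero in $k$, and put $N=2IQ$. Let
$$p=x_2x_4\cdots x_n\ \ (p=x_2\text{ if }n=3),\qquad q=p^N,\qquad z=x_3+qx_1,\qquad y=y_1+qy_3.$$
Consider the elementary automorphism with corner $(x_1,x_2,y_3,x_4,\dots,x_n)$ and $h=q/p$. In the notation of \S\ref{sec:planar} it is $(x_1,y)$, with
$$R=k[x_2,z,x_4,\dots,x_n],\qquad m=pz,\qquad R[x_1]=k[x_1,\dots,x_n].$$
We work in its $\Pl_e$-orbit. Put $\delta=\deg q$ and $d=\deg z=\deg y=\delta+1$. Then $N<d$ and $\mu=\deg m\le2\delta$.

The leading forms $x_2,qx_1,x_4,\dots,x_n$ of the generators of $R$ are algebraically independent. So $\deg$ is a weighted degree on the polynomial ring $R$. Moreover the leading forms of the elements of $K=\operatorname{Frac}R$ lie in $k'=k(x_1,x_2,x_4,\dots,x_n)$. We call a function \textbf{transverse} if its leading form is transcendental over $k'$.

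Define $C_0=1$, $C_1=m$ and $C_{j+1}=mC_j+C_{j-1}$, so that $\deg C_j=j\mu$. Put
$$\Phi=mz^N/q^J\in K,\qquad D=\deg\Phi\ge(N-J)d.$$
Separating the first $J$ terms of the expansion of $(x_3+qx_1)^N$, write $z^N=\zeta+q^JW$ with $W\in R[x_1]$ and $\deg\zeta\le Jd$. Let
$$f=y+mC_LW+p(x_1z)^I\ \in\ y+mR[x_1].$$
Then $f=\Phi C_L+\rho_0$, where
$$\rho_0=p(x_1z)^I+\bigl(y-mC_L\zeta/q^J\bigr).$$
The term in parentheses has degree at most $(2L+3)d$, and $\deg\rho_0\le(I+2)d$.

Next put $\eta=z^{2I}-q^I\rho_0/p$. It differs from $z^{2I}-z^I(z-x_3)^I$ by a function of degree at most $(I+2L+3)d\le(2I-1)d$. So $\eta$ has the same leading form as $Iz^{2I-1}x_3$. It is transverse, of degree $2Id-\delta$.

We have $q^J\rho_0\in R[f]$, and $q^{2J}$ divides $q^I/p$. Hence $z^{2I}-\eta$ lies in $q^JR[f]$, and so does $z^N-\eta^Q$. Therefore
$$g=x_1+mC_{L-1}(z^N-\eta^Q)/q^J\ \in\ x_1+mR[f],$$
and $(g,f)$ is a tame automorphism in our orbit. We have $g=\Phi C_{L-1}+\rho_1$, where $\rho_1=x_1-\Phi C_{L-1}\eta^Q/z^N$ is transverse, of degree
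$$r=D+(L-1)\mu-Q\delta\ \ge\ (N-J-Q)d\ \ge\ 7ILd.$$
In particular $r$ is greater than $\deg\rho_0$, $Q\delta$ and $\mu$.

\subsection{A barrier}

\begin{lem}\label{lem:barrier}
Let $u_0=f,\ u_1=g,\ u_2,\dots,u_s$ be a string with $s\ge1$, and let $\alpha\in R$. Then $\deg(u_s+\alpha)\ge r$. If $s\le L$, then $\deg(u_s+\alpha)\ge D+(L-s)\mu$.
\end{lem}

\begin{proof}
Write $u_j=a_j+\rho_j$, where $a_0=\Phi C_L$, $a_1=\Phi C_{L-1}$ and $a_{j+1}=a_{j-1}+mh_j(a_j)\in K$. Then $\rho_{j+1}-\rho_{j-1}$ is a polynomial in $\rho_j$ over $K$, without constant term. It has the same degree in the variable as $mh_j$, and the same leading coefficient $\beta_j\in mR$. No cancellation of leading forms occurs in a polynomial over $K$ in a transverse function. So by induction $\rho_j$ is transverse for $j\ge1$, and
\begin{equation}\label{eq:radius}
\deg\rho_{j+1}\ge\deg\beta_j+(\deg_Th_j)\deg\rho_j>\deg\rho_j.
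\end{equation}
Hence $\deg(u_s+\alpha)=\max(\deg(a_s+\alpha),\deg\rho_s)\ge r$.

Assume now $s\le L$. If some $h_j$ has degree at least $2$ in $T$, or if $\sum_j\deg\beta_j\ge Q\delta$, then (\ref{eq:radius}) gives $\deg\rho_s\ge r+Q\delta=D+(L-1)\mu$, and we are done.

Otherwise $a_s\in\Phi b_s+R$, where $b_0=C_L$, $b_1=C_{L-1}$ and $b_{j+1}=b_{j-1}+\beta_jb_j$. We claim that
$$(L-s)\mu\le\deg b_s\le L\mu+Q\delta\le6L\delta.$$
The upper bound follows from the recurrence. For the lower bound, $b_{j+1}=C_{L-j-1}$ as long as the $\beta_j$ are equal to $-m$. At the first index with $\beta_j\neq-m$, we get $b_{j+1}=C_{L-j-1}+(\beta_j+m)b_j$. This has larger degree than $b_j$, and from then on the degrees increase.

Finally $\Phi b_s=z^{N+1}pb_s/q^J$, where $q$ is prime to $z$ in $R$ and $\deg pb_s<7L\delta=\deg q^J$. So the leading form of $\Phi b_s$ is not the leading form of an element of $R$. Hence $\deg(a_s+\alpha)\ge\deg\Phi b_s\ge D+(L-s)\mu$.
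\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:long}]
For $s\ge1$, let $Z_s$ be the set of automorphisms in our orbit whose two entries are $u_s+\alpha$ and $u_{s+1}+\alpha'$, for some string beginning with $f,g$ and some $\alpha,\alpha'\in mR$.

An elementary automorphism of the edge $e$ changes $u_s+\alpha$ into some $u_s+mh(u_{s+1})$, or $u_{s+1}+\alpha'$ into some $u_{s-1}+mh(u_s)$, where $h$ may be constant. So for $s\ge2$ it maps $Z_s$ into $Z_{s-1}\cup Z_s\cup Z_{s+1}$.

Consider the string with all $h_j=-T$. For $1\le j\le L$ it satisfies $u_j=\Phi C_{L-j}+\rho_j$, and
$$\deg\rho_j=r+(j-1)\mu<D+2L\mu-Q\delta\le D.$$
It therefore gives an element $F_*\in Z_{L-1}$ whose entries have degrees $D+\mu$ and $D$. By Lemma \ref{lem:barrier}, both entries of any element of $Z_1\cup\dots\cup Z_\ell$ have degree at least $D+2\mu$. By (\ref{eq:pair}), such an element has larger multidegree than $F_*$.

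Choose $F$ of minimal multidegree in $\bigcup_{s>\ell}Z_s$. This union contains $F_*$, so $F$ has minimal multidegree in $\bigcup_{s\ge1}Z_s$. The entries of $F$ have degree at least $r>\mu$, so its short corners are the two corners of $e$.

Suppose that a product of at most $\ell$ elementary automorphisms lowers $\mdeg F$. By (\ref{eq:length}), so does a word of at most $\ell$ letters from the two groups of $e$. This word takes $F$ into $\bigcup_{s\ge1}Z_s$, which contradicts minimality.
\end{proof}

\section{Relations and wild automorphisms}\label{sec:wild}

In this section $n\ge3$, and we use the ordinary degree. A monomial automorphism $G$ has no short corner, since $|G|=2<n$. By Lemma \ref{lem:step}, every step from $G$ raises the multidegree. Any tame $F$ is joined by a path to some monomial $G$. Once the peaks are removed, the multidegree decreases strictly along this path. We call it a \textbf{descent} of $F$.

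\subsection{Defining relations}

Pushing translations to the left, we can write any element of $\Pl_e$ in the form
\begin{equation}\label{eq:normal}
\tau\circ\tau'\circ E_l\circ\dots\circ E_1.
\end{equation}
Here $\tau,\tau'$ are translations of the two kinds, and the $E_j$ lie alternately in the two groups, with polynomials $h_j\neq0$ such that $h_j(0)=0$. The $E_j$ define a string starting from the identity, in which $u_{j+1}-u_{j-1}$ is a non-zero multiple of $mu_j$. Hence $\deg u_1<\deg u_2<\cdots$.

The next statement is an analogue of Umirbaev's presentation of the tame group of $\Af^3$ \cite{Um}.

\begin{cor}
The group generated by the elementary automorphisms is the free product of the $2^n$ groups $\E_\eps$, modulo the following relations. For each edge $\{\eps,\eps'\}$, each translation $\tau\in\E_\eps$ of this edge and each $E\in\E_{\eps'}$, the word $\tau E\tau^{-1}$ equals the element $\tau\circ E\circ\tau^{-1}$ of $\E_{\eps'}$. In particular this group does not depend on $c_1,\dots,c_n$.
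\end{cor}

\begin{proof}
These relations suffice to bring a word of $\Pl_e$ to the form (\ref{eq:normal}). If its product is the identity, then $\tau$ and $\tau'$ are trivial, as one sees by setting $x_1=y_1=0$. Then $l=0$ by the growth of the degrees. So the listed relations imply all the relations of the groups $\Pl_e$.

An arbitrary relation gives a path from the identity to itself, and Proposition \ref{pro:peak} removes its peaks. The resulting path is empty, since otherwise a term of maximal multidegree would be a peak.
\end{proof}

\subsection{Wild automorphisms}

Let $e$ be the edge of \S\ref{sec:planar} and $m=x_2\cdots x_n$. For $\SL_2(\C)$, the counterpart of the next statement is in \cite{BFL}.

\begin{cor}\label{cor:fix}
A tame automorphism that fixes $x_2,\dots,x_n$ has the form $P\circ G$, with $P\in\Pl_e$ and $G$ monomial.
\end{cor}

\begin{proof}
Let $F$ fix $x_2,\dots,x_n$. If a corner $\eps$ contains some $y_i$ with $i\ge2$, then $\deg(M_\eps\circ F)\ge(|F|-1)+(n-1)>|F|$. So the short corners of $F$ belong to $e$. By Lemma \ref{lem:step} and induction, every step of a descent of $F$ lies in $\Pl_e$.
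\end{proof}

Consider for instance the automorphism $\sigma$ that fixes $x_2,\dots,x_n$ and satisfies
$$x_1\circ\sigma=x_1+m(x_1+y_1),\qquad y_1\circ\sigma=y_1-m(x_1+y_1).$$
It is regular on $X$, as is its inverse, because $y_i=(x_1y_1+c_1-c_i)/x_i$ and $x_1y_1$ changes by a multiple of $m$. For $n=2$ this is the example of \cite{LV}; see also \cite{AG} for the cone.

Suppose that $\sigma=P\circ G$ as in Corollary \ref{cor:fix}. Then $G$ fixes $x_2,\dots,x_n$, and it fixes $x_1$ and $y_1$ modulo $m$. So $G$ is the identity by (\ref{eq:rem}). By the chain rule in $k[x_1,y_1,x_2,\dots,x_n]$, every $P\in\Pl_e$ satisfies $\partial(x_1\circ P)/\partial x_1\equiv1 \pmod{m^2}$. For $\sigma$ this derivative is $1+m$. Hence $\sigma$ is wild, for every $n\ge3$ and over every field.

\subsection{Deciding tameness}

\begin{cor}
Let $k$ be a computable algebraically closed field, such as $\overline{\mathbb Q}$ or the algebraic closure of a finite field. Then one can decide whether a given automorphism of $X$ is tame.
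\end{cor}

\begin{proof}
Given $F$, we can compute $F^{-1}$ by enumeration. Below, ``bounded'' means bounded by a computable function of the degrees of $F$ and $F^{-1}$. We claim that if $F$ is tame and not monomial, then $\mdeg F$ is lowered by a word of bounded length whose letters have bounded degree.

If $F$ has a single short corner, the first step of a descent is one letter $F_1\circ F^{-1}$, with $|F_1|<|F|$. Its degree is bounded.

Otherwise an edge $e$ is short for $F$. Follow a descent until $e$ stops being short. We get $P\in\Pl_e$ and $f\in\{x_1\circ P,y_1\circ P\}$ with $\deg(f\circ F)<\deg(m\circ F)$. So $\deg f$ is bounded. Write $P$ in the form (\ref{eq:normal}). Drop the translation of the other component, and drop $E_l$ if it acts on the other component. By Lemma \ref{lem:short}$(iv)$ we still have a reduction.

The remaining translation is the value of $f$ at $x_1=y_1=0$, and $f$ minus this value is the last term of the string. The degrees increase along the string, so $l$ and all the $\deg u_j$ are bounded. The degrees of $E_1,\dots,E_l$ are then bounded one after the other. This proves the claim.

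The existence of a word within these bounds that lowers $\mdeg F$ amounts to the solvability of one of finitely many systems of polynomial equations. This is decidable, and a solution can be found by enumeration. We apply such reductions as long as possible. The process stops, and $F$ is tame if and only if the final automorphism is monomial.
\end{proof}

\end{document}
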